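\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\udc}{\lceil d\chi\rceil}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}

\title{Euler Integrals of Gaussian Random Fields\\ via Lagrange Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Bobrowski and Borman for the expected
Euler integral of a Gaussian related field on a stratified space. The original
argument quotes the Gaussian kinematic formula. We prove the required case of
that formula by one Kac--Rice computation, in which the density turns out to be
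the Jacobian of a Gaussian tube evaluated at a nilpotent radius. The same
computation gives an explicit criterion for the integrability of the Euler
integral.
\end{abstract}

\noindent\emph{AMS subject classifications:} 60G15, 60G60, 53C65.\\
\emph{Keywords:} Euler characteristic, Euler integral, Gaussian random fields,
Gaussian kinematic formula, stratified Morse theory.

\section{Introduction}

Because the Euler characteristic $\chi$ obeys inclusion-exclusion, it can play
the role of a measure. The resulting integral was first studied for integer
valued functions (see \cite{Viro}), and was extended to real valued ones in
\cite{BG}. Its mean for random integrands was found by Bobrowski and Borman
\cite{BB}. Let $f:M\to\R^k$ have independent, identically distributed, centered
Gaussian components of unit variance, where $M$ is a compact stratified space of
dimension $d$. For $g=G\circ f$ and $D_u=G^{-1}(-\infty,u]$, their main theorem
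is the identity
\begin{equation}\label{eq:main}
\E\int_M g\udc=\chi(M)\,\E g-\sum_{j=1}^d(2\pi)^{-j/2}\LL_j(M)
\int_\R\MM_j(D_u)\,du .
\end{equation}
Here the $\LL_j$ are Lipschitz--Killing curvatures and the $\MM_j$ are Gaussian
Minkowski functionals.

In \cite{BB} this is obtained by integrating the Gaussian kinematic formula
(GKF) over $u$, so the difficulty lies in the GKF. Taylor \cite{Taylor} proved
its Euler characteristic case when $M$ is a manifold, possibly with boundary,
and the target set is a smooth domain. He reduces to isotropic fields, expands
conditional expectations of double forms, and compares the outcome with a tube
expansion. The stratified case, which \eqref{eq:main} requires, is due to Adler
and Taylor \cite[Chapter 15]{AT}, \cite{TA09}. Their proof applies the kinematic
formula on spheres of growing dimension, computes curvatures of warped products,
takes Poincar\'e's limit, resums the result, and then passes from the canonical
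process to general fields. Fu \cite{Fu} carried out this scheme by algebraic
integral geometry, for the canonical process and compact sets of positive reach.
These last works also treat the higher curvatures of excursion sets, which are
not needed here.

We will prove \eqref{eq:main} with no limit, no reduction to a special field and
no resummation. We count the critical points of an independent field $f_0$ on
$M\cap f^{-1}(D)$, each together with its Lagrange multiplier $\eta$. The vector
$w=\eta/\sqrt{1+|\eta|^2}$ ranges over the unit normal ball of a stratum of $D$,
and these balls parametrize the tube around $D$. In the variable $w$, the factor
of the Kac--Rice density that depends on $D$ is exactly the Gaussian Jacobian of
the tube of radius $\rho$, with $\rho$ replaced by the metric tensor of $M$.
The metric is nilpotent in the algebra of double forms, and so the first $d$
Taylor coefficients of the tube volume appear. These are the $\MM_j(D)$.

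Several ingredients are borrowed. Taking an independent field as the Morse
function is an idea from \cite[Chapter 15]{AT}. The Gaussian calculus of double
forms comes from \cite{TA03}, and a related Grassmann calculus is used in
\cite{DR}. Lagrange multipliers are a familiar tool in Kac--Rice computations
(see e.g.\ \cite{KD}). For smooth hypersurfaces, an expanded relative of our
density occurs in \cite[Section 2.2]{Taylor}. What we add is the passage from
$\eta$ to $w$ and the identification of the density in closed form, for strata
of every codimension at once. The proof quotes only general tools, each stated
below: Morse's theorem with the product rule for normal indices, the Kac--Rice
formula, and Gauss's equation.

\section{The Euler Integral}

As in \cite{BB}, a continuous $g:M\to\R$ is \emph{tame} if its closed sublevel
and superlevel sets have finite Euler characteristic and change homotopy type at
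only finitely many levels. Its upper Euler integral is then defined by
\begin{equation}\label{eq:ei}
\int_M g\udc=\int_\R\big(\ind_{\{u>0\}}\,\chi(M)-\chi(g\le u)\big)\,du .
\end{equation}

\subsection{The Euler Characteristic and Morse Theory}

Let $A$ be a closed $C^2$ Whitney stratified subset of a $C^3$ manifold, and let
$t$ lie in a stratum $X$. A covector $\xi$ at $t$ is \emph{normal} if it vanishes
on $T_tX$. It is \emph{degenerate} if it also vanishes on a limit at $t$ of
tangent spaces to another stratum. A nondegenerate normal covector has the
\emph{normal Morse index}
\[
\alpha_A(\xi)=1-\chi\big(A\cap N\cap B_\varepsilon(t)\cap\{\psi=\psi(t)-\delta\}\big),
\qquad 0<\delta\ll\varepsilon\ll1,
\]
where $N$ is a slice complementary to $X$ and $d\psi(t)=\xi$. This integer is
locally constant and is unchanged by positive scaling of $\xi$. We put
$\alpha_A=0$ on degenerate covectors. For example, if $A$ is a manifold with
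boundary, then $\alpha_A$ is $1$ on inward normals and $0$ on outward ones.

We will use two standard facts. See \cite{GM} and \cite{BK}, and see
\cite[Sections 9.2--9.3]{AT} for the $C^2$ setting.

\begin{theorem}[Stratified Morse theory]\label{thm:morse}\leavevmode
\begin{enumerate}
\item[(a)] Let $A$ be compact and let $\psi$ be $C^2$. Suppose that at each
critical point $t$ of the restriction of $\psi$ to a stratum, this restriction
has a nonsingular Hessian, of index $\mu(t)$, and $d\psi(t)$ is nondegenerate.
Then there are finitely many such points, and
\[
\chi(A)=\sum_t(-1)^{\mu(t)}\alpha_A(d\psi(t)).
\]
\item[(b)] Let $M\subset\widetilde M$ and $D\subset\R^k$ be closed Whitney
stratified sets. Let $f:\widetilde M\to\R^k$ be a $C^2$ map whose restriction to
each stratum $X$ of $M$ is transverse to each stratum $Y$ of $D$. Then the sets
$X\cap f^{-1}(Y)$ form a Whitney stratification of $M\cap f^{-1}(D)$. If $\xi$
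and $\eta$ are nondegenerate normals at $t$ and $f(t)$, then $\xi+\ip{\eta,df}$
is nondegenerate and has index $\alpha_M(\xi)\alpha_D(\eta)$.
\end{enumerate}
\end{theorem}

Part (b) is the product rule $\alpha_{M\times D}=\alpha_M\alpha_D$ written for a
map, since $t\mapsto(t,f(t))$ takes a normal slice of $M\cap f^{-1}(D)$ to one of
$M\times D$.

The spaces in \cite{BB} are \emph{regular} in the sense of
\cite[Definition 9.2.2]{AT}. Beyond the Whitney conditions, we need only one
consequence of this: almost every normal covector of each stratum is
nondegenerate. Local convexity is not assumed.

\section{Gaussian Fields and the Gaussian Kinematic Formula}\label{sec:gkf}

From now on $M$ is a compact regular stratified space of dimension $d$ in a
$C^3$ manifold $\widetilde M$. The fields $f_0,f_1,\dots,f_k$ on $\widetilde M$
are independent, identically distributed, centered and Gaussian, with unit
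variance and $C^2$ paths. We write $f=(f_1,\dots,f_k)$; the extra copy $f_0$
appears only in the proof. As usual, $I=\E(df_1\otimes df_1)$ is assumed to be a
Riemannian metric, and all geometry on $\widetilde M$ refers to it. The standard
Gaussian measure on $\R^k$ is $\gamma$, and its density is $\varphi$. Constants
$C$ depend only on $M$, $k$ and the law of $f_1$.

The following form of the Kac--Rice formula combines \cite[Section 2]{AAL} with
\cite[Theorem 6.4]{AW}.

\begin{theorem}[Kac--Rice]\label{thm:kr}
Let $(F,Z)$ be a jointly Gaussian field on an open subset of $\R^N$. Suppose that
$F$ is $\R^N$-valued with $C^1$ paths, that each $F(z)$ has a density $p_z$, and
that $Z$ is finite dimensional with continuous paths. Then almost surely
$\det dF\ne0$ at all zeros of $F$, and for every Borel function $\omega\ge0$,
\[
\E\sum_{F(z)=0}\omega(z,Z(z))
=\int\E\big\{\omega(z,Z(z))\,|\det dF(z)|\ \big|\ F(z)=0\big\}\,p_z(0)\,dz .
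\]
\end{theorem}

The weights in \cite{AW} are bounded and continuous. Borel weights follow because
both sides are locally finite measures. The statement is local and independent
of coordinates, so it applies to sections of a vector bundle. It also applies to
signed $\omega$ once the integral for $|\omega|$ is finite.

\subsection{Double Forms and Curvatures}

Let $T=T_tX$, where $X$ is a stratum of $M$ of dimension $n$. The \emph{double
forms} on $T$ are the elements of
$\bigoplus_{p=0}^n\Lambda^pT^*\otimes\Lambda^pT^*$, multiplied by
$(a\otimes b)(a'\otimes b')=(a\wedge a')\otimes(b\wedge b')$. This algebra is
commutative. Bilinear forms have degree one, and products of degree above $n$
vanish, so any power series can be evaluated at a bilinear form. Write $[\beta]$
for the coefficient of $\mathrm{vol}\otimes\mathrm{vol}$ in $\beta$, and $|\beta|$
for the Euclidean norm. If $Q$ is a bilinear form, $a$ is a covector and $H$ is a
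Gaussian bilinear form, then
\begin{equation}\label{eq:rules}
[e^Q]=\det Q,\qquad e^{\kappa\,a\otimes a}=1+\kappa\,a\otimes a,\qquad
\E e^H=e^{\E H+\frac12\E(H-\E H)^2}.
\end{equation}
The first identity is the expansion of a determinant, and the second holds since
$a\wedge a=0$. For the third, write $H=\E H+\sum z_iH_i$ with independent standard
normal $z_i$ and use commutativity.

Let $R$ be the curvature tensor of $\widetilde M$ restricted to $T$, with the
sign convention of \cite{AT}. Gauss's equation for the isometric immersion
$t\mapsto f_1(t)\in L^2$ says that
\begin{equation}\label{eq:gauss}
\E(\nabla^2f_1)^2=-2R
\end{equation}
(see \cite{TA03} or \cite[Section 12.2]{AT}). For a normal covector $\xi$, let
$S_\xi(a,b)=\xi(\nabla_ab)$ be the second fundamental form. The
\emph{Lipschitz--Killing curvatures} are defined by
\begin{equation}\label{eq:lk}
(2\pi)^{-j/2}\LL_j(M)=\sum_X(2\pi)^{-n/2}\int_X
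\E\Big\{\alpha_M(\xi)\Big[e^{-R+S_\xi}\,\frac{I^j}{j!}\Big]\Big\}\,dt,
\end{equation}
where $\xi$ is a standard Gaussian normal covector at $t$. This is
\cite[Definition 10.7.2]{AT}; compare \cite[(2.2)]{TA09}. To recover the form
printed there, note that $[\beta I^j/j!]=\operatorname{Tr}\beta$ when $\beta$ has
degree $n-j$, and integrate over the length of $\xi$.

Next, let $D\subset\R^k$ be a closed regular stratified set, and let $Y$ be a
stratum of dimension $m$ and codimension $c=k-m$. For $x\in Y$ and a normal
vector $w$ at $x$, let $\kappa_1,\dots,\kappa_m$ be the eigenvalues of $S_w$. The
Jacobian of the tube map $(x,w)\mapsto x-\rho w$, weighted by the Gaussian
density, is
\begin{equation}\label{eq:J}
J_{x,w}(\rho)=\varphi(x-\rho w)\,\rho^c\prod_{a=1}^m(1+\rho\kappa_a),\qquad
\varphi(x-\rho w)=\varphi(x)\,e^{\rho\ip{x,w}-\rho^2|w|^2/2}.
\end{equation}
The \emph{Gaussian Minkowski functionals} are the derivatives at $\rho=0$ of the
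resulting tube volume, taken under the integral sign:
\begin{equation}\label{eq:gmf}
\MM_j(D)=\sum_Y\int_Y\int_{|w|<1}\alpha_D(w)\,J^{(j)}_{x,w}(0)\,dw\,dx .
\end{equation}
In polar coordinates for $w$ this is the formula of \cite[Corollary 10.9.6]{AT};
compare \cite[(6.3)]{TA09}. Integration over a zero dimensional space means
evaluation. In particular, the open strata give $\MM_0(D)=\gamma(D)$.

These definitions presuppose that the integrals converge absolutely. With $e_q$
the $q$-th elementary symmetric function, put
\[
P(x,w)=\sum_{p+q\le d-c}|\ip{x,w}|^p\,e_q(|\kappa_1|,\dots,|\kappa_m|).
\]
What we will require of $M$ and $D$ is that
\begin{align*}
\|M\|&:=\sum_X\int_X\E\big\{|\alpha_M(\xi)|\,|e^{S_\xi}|\big\}\,dt<\infty,\\
\|D\|&:=\sum_{Y:\,c\ge1}\int_Y\int_{|w|<1}|\alpha_D(w)|\,\varphi(x)P(x,w)\,dw\,dx<\infty .
\end{align*}
Both hold whenever the integrals defining the $\LL_j(M)$ and the $\MM_j(D)$
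converge absolutely term by term. Indeed, for real $\kappa_1,\dots,\kappa_m$,
\[
\prod_a(1+|\kappa_a|)\le2^{m/2}\Big|\prod_a(1+i\kappa_a)\Big|
\le2^{m/2}\sum_q|e_q(\kappa_1,\dots,\kappa_m)| .
\]
We assume $\|M\|<\infty$ throughout.

\subsection{The Mean Euler Characteristic}

The first statement below is the case of the GKF that is quoted in \cite{BB}.
The second will allow us to integrate it over the levels.

\begin{theorem}\label{thm:gkf}
If $D\subset\R^k$ is a closed regular stratified set with $\|D\|<\infty$, then
\begin{equation}\label{eq:gkf}
\E\,\chi(M\cap f^{-1}(D))=\chi(M)\gamma(D)+\sum_{j=1}^d(2\pi)^{-j/2}\LL_j(M)\MM_j(D).
\end{equation}
Moreover, for $\epsilon\in\{0,1\}$,
\begin{equation}\label{eq:L1}
\E\big|\chi(M\cap f^{-1}(D))-\epsilon\chi(M)\big|\le C\big(|\gamma(D)-\epsilon|+\|D\|\big).
\end{equation}
\end{theorem}

The proof needs two lemmas, one deterministic and one Gaussian. Fix strata
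$X\subset M$ and $Y\subset D$, with $n,m,c$ and $T=T_tX$ as above. For $t\in X$,
$x\in Y$ and $\eta$ normal to $Y$ at $x$, set
\[
h=f_0-\ip{\eta,f},\qquad F(t,x,\eta)=\big(f(t)-x,\ dh(t)|_T\big).
\]
Thus $F=0$ is Lagrange's system for the critical points of $f_0$ on
$X\cap f^{-1}(Y)$. It has $n+k$ equations in $n+k$ unknowns, and $F$ is a $C^1$
Gaussian field.

Put $\sigma=\sqrt{1+|\eta|^2}$ and $w=\eta/\sigma$. Choose an orthonormal basis
$b_1,\dots,b_k$ of $\R^k$ in which $b_1,\dots,b_m\in T_xY$ are eigenvectors of
$S_w$, with eigenvalues $\kappa_a$. If $c\ge1$, arrange that $\eta$ is a multiple
of $b_k$. At the point $t$, define
\[
\xi=dh/\sigma,\qquad H=\nabla^2h|_T/\sigma,\qquad
W_a=\ip{b_a,df}|_T,\qquad\theta_a=W_a\otimes W_a .
\]
When $F=0$ the covector $\xi$ is normal to $X$, and we can set
\[
Q=H+S_\xi+\sum_{a\le m}\kappa_a\theta_a,\qquad
\Delta=\big[e^Q\,\theta_{m+1}\cdots\theta_k\big].
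\]

\begin{lemma}\label{lem:det}
At a zero of $F$ we have $|\det dF|=\sigma^{n-c}|\Delta|$. If this is nonzero,
then the restriction of $f_0$ to $X\cap f^{-1}(Y)$ has a nonsingular Hessian at
$t$, and its index $\mu$ satisfies $(-1)^\mu=\sign\Delta$.
\end{lemma}

\begin{proof}
Let $W=(W_{m+1},\dots,W_k):T\to\R^c$ and $K=\ker W$. Move $(t,x,\eta)$ with
velocity $(\tau,v,\zeta-S_\eta v)$, where $\tau\in T$, $v\in T_xY$, and $\zeta$ is
normal to $Y$. The Hessian of $h|_X$ at $t$ is $\sigma(H+S_\xi)$, so the velocity
of $F$ has components
\[
(W_a\tau-v_a)_{a\le m},\qquad W\tau,\qquad
\sigma(H+S_\xi)\tau+\sigma\sum_{a\le m}\kappa_av_aW_a-W^*\zeta .
\]
Using the first block to eliminate $v$, we get
\[
|\det dF|=\left|\det\begin{pmatrix}\sigma Q&-W^*\\ W&0\end{pmatrix}\right| .
\]
If $W$ is not onto, then this and $\Delta$ both vanish. Otherwise write $W=(0,B)$
on $T=K\oplus K^\perp$, with $B$ square. Expanding along the last $c$ rows and
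columns gives $|\det dF|=\sigma^{n-c}(\det B)^2|\det Q|_K|$. Also,
$\theta_{m+1}\cdots\theta_k$ is $(\det B)^2$ times the form
$\mathrm{vol}\otimes\mathrm{vol}$ of $K^\perp$, and hence
$\Delta=(\det B)^2\det Q|_K$.

Finally, $K$ is the tangent space of $X\cap f^{-1}(Y)$. Differentiate
$f_0=h+\ip{\eta,f}$ twice along a curve in this manifold with velocity $\tau$.
The first summand gives $\sigma(H+S_\xi)(\tau,\tau)$. The second gives
$S_\eta(df\,\tau,df\,\tau)$, because $f$ maps the curve into $Y$. So the Hessian
is $\sigma Q|_K$, and its determinant has the sign of $\Delta$.
\end{proof}

\begin{lemma}\label{lem:mean}
The density of $F(t,x,\eta)$ at $0$ is $(2\pi\sigma^2)^{-n/2}\varphi(x)$. Given
$F(t,x,\eta)=0$, the normal covector $\xi$ is standard Gaussian, and
\begin{align}
\varphi(x)\,\E\{\Delta\mid\xi,\ F=0\}&=\sigma^{-2}\big[e^{-R+S_\xi}J_{x,w}(I)\big],
\label{eq:key}\\
\E\{|\Delta|\mid\xi,\ F=0\}&\le C\sigma^{-2}\,|e^{S_\xi}|\,P(x,w).\label{eq:abs}
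\end{align}
\end{lemma}

\begin{proof}
Differentiating $\E f_i^2=1$ gives $\E(f_i\,df_i)=0$ and $\E(f_i\nabla^2f_i)=-I$.
The tensor $\E\{\nabla^2f_i\otimes df_i\}$ is symmetric in its first two
arguments. Since $\nabla I=0$ it is antisymmetric in the last two, and so it
vanishes. Therefore, at the point $t$, the variables
\[
f_i,\qquad df_i,\qquad Z_i=\nabla^2f_i+f_iI
\]
are independent, $df_i$ is standard Gaussian, and $\E Z_i^2=-2R-I^2$ on $T$ by
\eqref{eq:gauss}. This gives the density of $F$. It also shows that given $F=0$,
the variables $\xi,H,W_1,\dots,W_k$ are independent, with the following laws.
\begin{itemize}
\item The normal covector $\xi$ is standard Gaussian.
\item Each $W_a$ is standard Gaussian, so that $\E\theta_a=I$, with one
exception. If $c\ge1$, then $W_k$ is conditioned on $df_0|_T=\ip{\eta,b_k}W_k$.
It is then $\sigma^{-1}$ times a standard Gaussian, and $\E\theta_k=\sigma^{-2}I$.
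(If $c=0$, then $\sigma=1$.)
\item We have $H=\ip{x,w}I+H_0$, where
$H_0=(\nabla^2f_0-\sum_i\eta_iZ_i)|_T/\sigma$ is centered and
$\E H_0^2=-2R-|w|^2I^2$. By \eqref{eq:rules} and \eqref{eq:J},
$\varphi(x)\,\E e^H=e^{-R}\varphi(x-Iw)$.
\end{itemize}
By \eqref{eq:rules},
\[
\Delta=\Big[e^{S_\xi}\,e^{H}\prod_{a\le m}(1+\kappa_a\theta_a)\prod_{a>m}\theta_a\Big].
\]
Fix $\xi$ and replace each of the other factors by its mean. Comparing with
\eqref{eq:J}, we obtain \eqref{eq:key}.

For \eqref{eq:abs}, expand $e^{\ip{x,w}I}$ and the first product. A term with $p$
factors $\ip{x,w}I$ and $q$ factors $\kappa_a\theta_a$ vanishes unless
$p+q+c\le n$. Since $M$ is compact, $H_0$ has uniformly bounded covariance, so
$\E|e^{H_0}|\le C$. Also $\E|\theta_a|\le C$, with the extra factor $\sigma^{-2}$
for $a=k$. Summing the surviving terms gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gkf}]
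There are countably many pairs $(X,Y)$. We first check that Theorem
\ref{thm:morse} applies to $f_0$ on $M\cap f^{-1}(D)$ almost surely. A failure of
transversality is a zero of the field $(f(t)-x,\ip{\eta,df(t)}|_T)$ with
$\eta\ne0$, and on this domain the field has a density. Such a zero is never
isolated, since $\eta$ can be rescaled, so Theorem \ref{thm:kr} excludes it.

Given transversality, the critical points of $f_0$ on $X\cap f^{-1}(Y)$
correspond bijectively to the zeros of $F$, and at each of them
$df_0=\sigma\xi+\ip{\eta,df}$. Their Hessians are nonsingular by Theorem
\ref{thm:kr} and Lemma \ref{lem:det}. Now apply Theorem \ref{thm:kr} with
$\omega$ the indicator that $\xi$ or $\eta$ is degenerate. By regularity and
Lemma \ref{lem:mean} the integral is zero, so no such critical point occurs.
Hence, almost surely,
\begin{equation}\label{eq:count}
\chi(M\cap f^{-1}(D))=\sum_{X,Y}\ \sum_{F=0}\alpha_M(\xi)\,\alpha_D(w)\sign\Delta .
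\end{equation}

We take expectations by Theorem \ref{thm:kr}, with volume element
$dt\,dx\,d\eta$. The two lemmas contribute the factors $\sigma^{n-c}$,
$\sigma^{-n}$ and $\sigma^{-2}$, whose product is $\sigma^{-c-2}$. This is the
Jacobian of the map $\eta\mapsto w$ from the normal space onto its open unit
ball, which scales the radial direction by $\sigma^{-3}$ and the others by
$\sigma^{-1}$. That is,
\[
\sigma^{-c-2}\,d\eta=dw .
\]
By \eqref{eq:abs}, the absolute values of the terms in \eqref{eq:count} therefore
have expected sum at most $C\|M\|\,\|D\|$ over the strata with $c\ge1$, and at
most $C\|M\|$ over those with $c=0$. So the signed formula is valid, and
\eqref{eq:key} gives
\begin{align*}
\E\,\chi(M\cap f^{-1}(D))
&=\sum_X(2\pi)^{-n/2}\int_X\E\Big\{\alpha_M(\xi)\Big[e^{-R+S_\xi}
\sum_Y\int_Y\int_{|w|<1}\alpha_D(w)J_{x,w}(I)\,dw\,dx\Big]\Big\}dt\\
&=\sum_X(2\pi)^{-n/2}\int_X\E\Big\{\alpha_M(\xi)\Big[e^{-R+S_\xi}
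\sum_{j=0}^d\MM_j(D)\frac{I^j}{j!}\Big]\Big\}dt\\
&=\sum_{j=0}^d(2\pi)^{-j/2}\LL_j(M)\MM_j(D),
\end{align*}
by \eqref{eq:gmf} and \eqref{eq:lk}. The case $D=\R^k$ shows that
$\LL_0(M)=\chi(M)$, and \eqref{eq:gkf} follows.

For \eqref{eq:L1}, it remains to consider the terms of \eqref{eq:count} with
$c=0$. Let $D^\circ$ be the union of the open strata, so that
$\gamma(D^\circ)=\gamma(D)$. These terms add up to
\[
\sum_t(-1)^{\mu(t)}\alpha_M(df_0(t))\,\ind_{\{f(t)\in D^\circ\}},
\]
where $t$ runs over the critical points of $f_0$ on $M$. Without the indicator
the sum is $\chi(M)$, and $\E\sum_t|\alpha_M(df_0(t))|\le C$ by the case
$D=\R^k$. Since $f$ is independent of $f_0$, the conditional mean of
$|\ind_{\{f(t)\in D^\circ\}}-\epsilon|$ given $f_0$ is $|\gamma(D)-\epsilon|$.
This proves \eqref{eq:L1}.
\end{proof}

\section{The Mean Euler Integral of a Gaussian Related Field}

We can now prove \cite[Theorem 4.1]{BB}. The statement there does not list the
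conditions under which its terms are defined, and some are necessary: for
$G(x)=e^{|x|^2}$, already $\E g$ is infinite. We make them explicit.

\begin{theorem}\label{thm:main}
Let $M$ and $f$ be as in Section \ref{sec:gkf}. Let $G:\R^k\to\R$ be a Borel
function, for instance a piecewise $C^2$ one, and set $g=G\circ f$ and
$D_u=G^{-1}(-\infty,u]$. Suppose that:
\begin{enumerate}
\item[(i)] $g$ is almost surely tame, and for almost every $u$ the set $D_u$ is a
closed regular stratified set with $\|D_u\|<\infty$;
\item[(ii)] $\E|g|<\infty$, and $u\mapsto\MM_j(D_u)$ is integrable for
$1\le j\le d$;
\item[(iii)] $\E\int_\R|\ind_{\{u>0\}}\chi(M)-\chi(g\le u)|\,du<\infty$.
\end{enumerate}
Then
\[
\E\int_M g\udc=\chi(M)\,\E g-\sum_{j=1}^d(2\pi)^{-j/2}\LL_j(M)\int_\R\MM_j(D_u)\,du .
\]
Given (i) and (ii), condition (iii) holds whenever $\|D_u\|$ is bounded by an
integrable function of $u$.
\end{theorem}

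Conditions (i) and (ii) give meaning to the two sides. Condition (iii) permits
the exchange of $\E$ and $\int du$ that is made tacitly in \cite{BB}, whose final
integration over $u$ we follow.

\begin{proof}
By \eqref{eq:count}, $\chi(g\le u)$ is a random variable for almost every $u$. By
tameness it is a step function of $u$. Taking right limits along a countable
dense set of such levels gives a jointly measurable version.

Each $f(t)$ has law $\gamma$, so $\gamma(D_u)=\mathbb P(g(t)\le u)$, and therefore
\[
\int_\R\big(\ind_{\{u>0\}}-\gamma(D_u)\big)\,du=\E g,\qquad
\int_\R\big|\ind_{\{u>0\}}-\gamma(D_u)\big|\,du=\E|g| .
\]
By \eqref{eq:ei}, Fubini's theorem and \eqref{eq:gkf},
\[
\E\int_Mg\udc=\int_\R\Big(\chi(M)\big(\ind_{\{u>0\}}-\gamma(D_u)\big)
-\sum_{j=1}^d(2\pi)^{-j/2}\LL_j(M)\MM_j(D_u)\Big)du,
\]
which is the stated formula. For the last claim, integrate \eqref{eq:L1} over $u$
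with $D=D_u$ and $\epsilon=\ind_{\{u>0\}}$.
\end{proof}

\subsection{Real Valued and $\chi^2$ Fields}

The criterion at the end of Theorem \ref{thm:main} is easy to check. Suppose
first that $k=1$ and that $G$ is continuous and piecewise $C^2$. For almost every
$u$, the set $D_u$ is a locally finite union of intervals with endpoint set
$G^{-1}(u)$. An endpoint $x$ contributes at most $C(1+|x|)^{d-1}\varphi(x)$ to
$\|D_u\|$, and it contributes $(\sign G'(x))^{j-1}\varphi^{(j-1)}(x)$ to
$\MM_j(D_u)$. By the substitution $u=G(x)$, the criterion holds when
$\int|G'|(1+|x|)^{d-1}\varphi\,dx<\infty$, and then
\[
\int_\R\MM_j(D_u)\,du=\int_\R(\sign G')^j\,G'\,\varphi^{(j-1)}\,dx .
\]
This recovers the formula of \cite{BB} for real valued fields. For $G(x)=x$ only
the term $j=1$ survives, which gives their identity
\[
\E\int_Mf\udc=-\frac{\LL_1(M)}{\sqrt{2\pi}} .
\]

For the $\chi^2$ field, $G(x)=|x|^2$ and $D_u$ is a ball of radius $r=\sqrt u$
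when $u>0$. Its boundary has area proportional to $r^{k-1}$ and $k-1$ principal
curvatures of size $1/r$. Hence $\|D_u\|\le C(1+r)^{d+k}e^{-r^2/2}$, and the
criterion holds for all $k$ and $d$.

\end{document}
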